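\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{globtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}

\title{Small Coalitions Can Drown Out All Other Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every function of $n$ independent inputs with a bounded number of outputs, some coalition of $o(n)$ inputs can make the output almost independent of all the other inputs. The coalition does not look at the other inputs: it draws its values from a fixed distribution. The bound does not depend on the alphabet.

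This gives a sharp form of Friedgut's conjecture on influential coalitions, which was recently resolved by Chattopadhyay and Gurumukhani. A coalition of $o(n)$ players that may only choose among $t$ predetermined joint messages can force some output bit with probability $1-2^{-t}-o(1)$, and this probability is optimal. The same holds for commit-and-reveal protocols, in which bad players are bound to their values in advance and can only withhold them. We also show that $O(n/\log n)$ players can force an output by a polynomial-time attack.

The proofs do not use monotonicity. Their key ingredient is a way to hide a low-degree polynomial by biasing a small, secret, random set of its variables.
\end{abstract}

\section{Introduction}
Let $f:\Sigma^n\to\zo$ be a function of independent uniform inputs, and fix $\eps>0$. When $\Sigma=\zo$, the theorem of Kahn, Kalai, and Linial \cite{KKL88} gives $O(n/\log n)$ inputs that can force some output with probability $1-\eps$. Ajtai and Linial \cite{AL93} showed that $\Omega(n/\log^2 n)$ inputs may be necessary. Friedgut \cite{Fri04} conjectured that $o(n)$ inputs suffice over every alphabet. Following work on biased bits \cite{FHHHZ19}, Chattopadhyay and Gurumukhani \cite{CG26} proved the conjecture with the bound $O(n/\sqrt{\log n})$. Friedgut \cite{Fri26} then improved the bound to $O(n/\log n)$.

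These theorems give the coalition $B$ two powers. It picks its values after seeing all the others, and it may search through all $|\Sigma|^{|B|}$ possible responses. The proofs begin by making $f$ monotone, and for the original function they show only that a good response exists. A protocol designer would try to remove exactly these powers, by making the search hard or by requiring players to commit to their values. Does the impossibility survive?

Consider what a coalition can do without looking at the other inputs. Against parity, one player sends a random bit. Against majority, $o(n)$ players all send $1$. For a third example, take $\Sigma=\{0,\dots,n-1\}$ and let $f$ be the parity of the number of zeros. No fixed assignment to $o(n)$ inputs comes close to forcing $f$, and resampling $o(n)$ inputs rarely changes it. But if one player sends $0$ with probability $1/2$, the output is a fair coin whatever the others do. In each case the honest inputs become irrelevant. It is much less clear how to achieve this against, say, the sign of a cubic polynomial with random coefficients. Our main result is that it can always be done.

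\begin{globtheorem}[Informal version of Theorem \ref{thm:main}]\label{inf:main}
For every $f:\Sigma^n\to[M]$ with $M$ constant, there is a coalition $B$ of size $o(n)$ and a distribution $\nu$ on $\Sigma^B$ with the following property. If $y\sim\nu$ is drawn independently of $x_{-B}$, then $f(y,x_{-B})$ and $x_{-B}$ are $o(1)$-close to independent. The bounds do not depend on $\Sigma$.
\end{globtheorem}

Friedgut's conjecture follows at once. Independent samples from $\nu$ give nearly independent outputs, so the coalition tries a few and keeps a good one. With more work, it suffices to choose which players stay silent.

\begin{globtheorem}[Informal version of Corollaries \ref{cor:list} and \ref{cor:commit}]\label{inf:list}
For every constant $t$ and every $f:\Sigma^n\to\zo$, some $o(n)$ players can force some output with probability $1-2^{-t}-o(1)$ by choosing among $t$ predetermined joint messages. The same holds for every $F:(\Sigma\cup\{\bot\})^n\to\zo$ if the players must fix their values in advance and can only choose one of $t$ predetermined sets of values to replace by $\bot$. The probability $1-2^{-t}$ is optimal in both statements.
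\end{globtheorem}

To our knowledge, these results are new even for $\Sigma=\zo$. Our proof gives a very slow rate for the $o(n)$ term, far weaker than the bounds in \cite{CG26,Fri26}. If the coalition may compute for polynomial time, we match the bound of \cite{Fri26}, though we do not improve it.

\begin{globtheorem}[Informal version of Theorem \ref{thm:efficient}]\label{inf:eff}
For every constant $\eps>0$ and every $f:\Sigma^n\to\zo$, some $O(n/\log n)$ players can force some output with probability $1-\eps$, using a non-uniform polynomial-time algorithm with oracle access to $f$.
\end{globtheorem}

\paragraph{Connection to collective coin flipping.}
A one-round protocol in the model of Ben-Or and Linial \cite{BL85} is a function $f$ as above. Theorems \ref{inf:list} and \ref{inf:eff} show that computational hardness cannot rescue such protocols. A constant number of evaluations of $f$ is already enough for $o(n)$ bad players.

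The usual response to a rushing adversary, going back to Blum \cite{Blu83}, is to have players commit first and reveal later. The coalition theorems above do not apply to such protocols, and Cleve's attack \cite{Cle86} needs half of the players. Theorem \ref{inf:list} shows that $o(n)$ bad players can force the outcome even with ideal commitments, however the output rule treats missing values. It does not cover protocols that recover withheld values or use further rounds.

\paragraph{Connections to concentration of measure.}
An adversary who sees $x$ can move it into any event of constant probability by changing $o(n)$ coordinates. This can be done in polynomial time \cite{EMM20}, but the set of changed coordinates depends on $x$. The dual of Theorem \ref{inf:main} is an oblivious counterpart: a random overwrite of $o(n)$ coordinates, independent of $x$, hides whether the event occurred (Corollary \ref{cor:dual}). Oblivious and adaptive corruptions have also been compared in robust statistics \cite{CHLLN23}.

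\subsection{Proof Overview}
Resampling a small random set of coordinates removes the high-degree part of $f$. So the task is to remove the part of degree between $1$ and a constant $d$. We do this in two steps.

First, we make $f$ \emph{global}, meaning that fixing any $d$ coordinates has almost no effect. By the minimax theorem, it is enough to neutralize one distribution over such fixings. We apply many independent samples from that very distribution, after which one more sample is hard to notice. This uses only a constant number of coordinates, and it takes the place of the structure theorem of Hatami \cite{Hat12} in \cite{CG26}.

Second, we remove the low-degree part of a global function. By convexity, it is enough to destroy the correlation with one global low-degree polynomial $P$. Suppose $P$ is linear. The coalition takes a random set $T$ and biases its coordinates in the direction of $P$, with intensity $\theta$. The correlation of the output with $P$ is then proportional to the derivative in $\theta$ of the expected output. The output is bounded, so this derivative is small for a random $\theta$ from a long interval.

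If $P$ has higher degree, the direction of the bias should depend on the honest inputs. The coalition cannot see them, so it uses only the terms of $P$ that lie inside $T$. This estimate is mostly noise. However, $f$ does not know $T$, and we show that the noise cancels when we average over $T$, provided that the tensor of $P$ has no large singular value. If it has one, we split off a product of two polynomials of lower degree, and hide one of the factors using a separate random set.

Theorem \ref{inf:eff} needs only the first step, with $d=\Theta(\log n)$. For a global function, the martingale that reveals the inputs one by one has mostly small increments. A random coalition can therefore steer it.

Several ingredients are adapted from earlier work. Globalness and the fourth-moment bound in Claim \ref{clm:four}(c) come from Keevash, Lifshitz, Long, and Minzer \cite{KLLM24}. Splitting off large singular values follows the decompositions of Kane \cite{Kan12} and of De and Servedio \cite{DS14}. The contraction estimate in Claim \ref{clm:four}(b) is of the kind used in fourth-moment theorems \cite{dJ90,NP05}. The steering step is in the spirit of $p$-tampering attacks \cite{MM17}. All of the estimates we need are proved below.

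\paragraph{Organization.} Section \ref{sec:prelim} contains definitions and moment estimates. Section \ref{sec:main} proves the main theorem and its corollaries, assuming a hiding lemma that is proved in Section \ref{sec:hide}. Section \ref{sec:eff} gives the polynomial-time attack.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.}
Throughout, $\Omega=\Omega_1\times\dots\times\Omega_n$ is finite, $\mu=\mu_1\times\dots\times\mu_n$ has full support, and $x\sim\mu$. We write $\mathbb E_A$ for averaging over the coordinates in $A$. For vector-valued $g$, we put $\|g\|_p=(\E|g|^p)^{1/p}$, where $|\cdot|$ is the Euclidean norm. Let $\Delta_M$ be the simplex of distributions on $[M]$. A function into $[M]$ is viewed as a function into the vertices of $\Delta_M$.

A \emph{restriction} $\sigma=(S,y)$ maps $x$ to $\sigma(x)=(y,x_{-S})$. Its \emph{support} is $S$ and its \emph{size} is $|S|$. A composition of restrictions is a restriction. For a distribution $\nu$ on restrictions, let $(\nu f)(x)=\E_{\sigma\sim\nu}f(\sigma(x))$.

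\subsection{Global and Regular Functions}
Let $g=\sum_{U\subseteq[n]}g_U$ be the Efron--Stein decomposition. The component $g_U$ depends only on $x_U$ and has mean zero in each of these coordinates. Its \emph{degree} is $|U|$. We write $g^S=\sum_{U\subseteq S}g_U=\E[g\mid x_S]$. Resampling each coordinate independently with probability $\delta$ multiplies $g_U$ by $(1-\delta)^{|U|}$.

For $V\subseteq[n]$ and $y\in\Omega_V$, the \emph{slice} $g_{V,y}$ is the following function of $x_{-V}$:
\begin{equation}\label{eq:slice}
g_{V,y}=\sum_{U\supseteq V}g_U(y,\cdot)=\sum_{A\subseteq V}(-1)^{|A|}(\mathbb E_Ag)(y,\cdot).
\end{equation}

\begin{definition}
A function $g$ is \emph{$(d,\gamma)$-global} if $\|g_{V,y}\|_2\le\gamma$ for all $1\le|V|\le d$ and $y\in\Omega_V$.
\end{definition}

The terms of the first sum in \eqref{eq:slice} are orthogonal. Hence deleting or shrinking components preserves globalness. Also, a $(d,\gamma)$-global function satisfies $\sum_{U\ni i}\|g_U\|_2^2\le\gamma^2$ for every $i$.

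A real function $P$ is \emph{$k$-partite}, with disjoint \emph{parts} $X_1,\dots,X_k$, if $P_U=0$ unless $U$ consists of exactly one element from each part. Let $H_j$ be the direct sum, over $i\in X_j$, of the mean-zero subspaces of $L^2(\mu_i)$. Then $k$-partite functions correspond isometrically to tensors in $H_1\otimes\dots\otimes H_k$. Splitting the parts into two nonempty groups turns $P$ into a matrix, called a \emph{flattening}.

\begin{definition}
A $k$-partite function $P$ is \emph{$\rho$-regular} if $\|P\|_2\le1$, it is $(k,\rho)$-global, and all its flattenings have operator norm at most $\rho$.
\end{definition}

If $P$ is $\rho$-regular, then so is $P^S$ for every $S$, since $P^S$ is obtained by an orthogonal projection in each $H_j$.

General functions reduce to multipartite ones. For a coloring $\chi:[n]\to[k]$, let $P^\chi$ be the sum of those $g_U$ with $|U|=k$ for which $U$ receives all $k$ colors. For uniformly random $\chi$,
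\begin{equation}\label{eq:rainbow}
\sum_{|U|=k}g_U=\frac{k^k}{k!}\,\E_\chi P^\chi,\qquad\text{and}\qquad \frac{k^k}{k!}\le e^k.
\end{equation}

\subsection{Fourth Moments}
\begin{claim}\label{clm:four}
Let $P,P'$ be $k$-partite with the same parts, and let $z$ denote the coordinates in $X_1\cup\dots\cup X_{k-1}$.
\begin{enumerate}
\item[(a)] If $P$ is $(k,\rho)$-global and $\|P\|_2\le\rho$, then $\E P^4\le7^k\rho^2\|P\|_2^2$.
\item[(b)] If $P$ and $P'$ are $\rho$-regular, then $\Var(\E[PP'\mid z])\le7^k\rho^2$.
\item[(c)] If $g$ is real, has mean zero and degree at most $d$, is $(d,\rho)$-global, and has $\|g\|_2\le\rho$, then $\E g^4\le6^{4d}\rho^2\|g\|_2^2$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\xi_i=\xi_i(x_i)$ be the vector representing evaluation at $x_i$ on mean-zero functions of coordinate $i$. It has mean zero and identity covariance. With $\xi^j=\sum_{i\in X_j}\xi_i$, we have $P(x)=\ip{P,\xi^1\otimes\dots\otimes\xi^k}$.

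By independence, $\E(\xi^j)^{\otimes4}$ is a signed sum of seven terms. Three are the \emph{pairings} $(12)(34)$, $(13)(24)$ and $(14)(23)$ of the four factors. The other four are \emph{diagonal}: the sum $\sum_i\E\xi_i^{\otimes4}$, and the three corrections for pairings in which both pairs use the same $i$. Each diagonal term has the form
\[
\sum_{i\in X_j}\E\big[\xi_i(y^1)\otimes\xi_i(y^2)\otimes\xi_i(y^3)\otimes\xi_i(y^4)\big],
\]
where the $y^r$ are coupled in some way and each has law $\mu_i$.

Expand the expectation of a product of four $k$-partite functions $P^1,\dots,P^4$ in this way. Consider a term in which $Z$ is the set of diagonal parts. It is a sum, over sets $V$ with one element in each part of $Z$, of an expected contraction of four slices $P^r_{V,y^r}$. By Cauchy--Schwarz, such a contraction is at most the product of the four norms. We also have $\sum_V\E_y\|P^r_{V,y}\|_2^2=\|P^r\|_2^2$. So, if these slices all have norm at most $\rho$, the absolute value of the term is at most
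\begin{equation}\label{eq:term}
\rho^2\sum_V\E\big[\|P^1_{V,y^1}\|_2\|P^2_{V,y^2}\|_2\big]\le\rho^2\|P^1\|_2\|P^2\|_2 .
\end{equation}
Under the assumptions of (a), this applies to all $7^k$ terms, including those with $Z=\emptyset$. This proves (a).

For (b), expand $\E(\E[PP'\mid z])^2$ with factors $P,P',P,P'$. The last part is always paired as $(12)(34)$. Terms with $Z\ne\emptyset$ are at most $\rho^2$ by \eqref{eq:term}. If $Z=\emptyset$, let $\alpha$ be the nonempty set of parts paired as $(12)(34)$. If $\alpha$ contains all the parts, the term equals $(\E PP')^2$. Otherwise, let $N$ be the contraction of $P$ with $P'$ along $\alpha$. The bound on flattenings gives $\|N\|\le\rho$ in Hilbert--Schmidt norm. The term is the inner product of $N$ with a copy of $N$ whose indices are permuted, so it is at most $\rho^2$.

For (c), combining (a) and \eqref{eq:rainbow} gives $\|g\|_4\le\sum_{k=1}^d(7^{1/4}e)^k(\rho\|g\|_2)^{1/2}\le6^d(\rho\|g\|_2)^{1/2}$.
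\end{proof}

\section{Making the output independent of the honest players}\label{sec:main}
The following is our main result.

\begin{theorem}\label{thm:main}
For all $M\in\mathbb N$ and $\eps>0$, there is $m=m(M,\eps)$ such that the following holds. For every finite product space and every $f:\Omega\to\Delta_M$, there are $B\subseteq[n]$ with $|B|\le\eps n+m$, a distribution $\nu$ on $\Omega_B$, and $\pi\in\Delta_M$ such that
\[
\E_{x}\sum_{b\in[M]}\Big|\E_{y\sim\nu}f(y,x_{-B})_b-\pi_b\Big|\le\eps .
\]
\end{theorem}

We first derive its consequences. In the next two corollaries, $m'$ depends only on $M$, $t$ and $\eps$.

\begin{corollary}\label{cor:list}
For every $f:\Omega\to[M]$, there are $b\in[M]$, a set $B$ with $|B|\le\eps n+m'$, and $y^1,\dots,y^t\in\Omega_B$ such that
\[
\Pr_x\big[\exists l:\ f(y^l,x_{-B})=b\big]\ge1-(1-1/M)^t-\eps .
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with error $\eps/t$, and choose $b$ with $\pi_b\ge1/M$. For independent $y^l\sim\nu$, the failure probability is $\E_x(1-(\nu f)(x)_b)^t\le(1-\pi_b)^t+\eps$. Now fix the $y^l$ by averaging.
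\end{proof}

For $A\subseteq[n]$, let $x^{\bot A}$ be $x$ with the coordinates in $A$ replaced by $\bot$.

\begin{corollary}[Commit-and-reveal protocols]\label{cor:commit}
For every $F:\prod_i(\Omega_i\cup\{\bot\})\to[M]$, there are $b\in[M]$, a set $B$ with $|B|\le\eps n+m'$, a single $y\in\Omega_B$, and sets $A_1,\dots,A_t\subseteq B$ such that
\[
\Pr_x\big[\exists l:\ F\big((y,x_{-B})^{\bot A_l}\big)=b\big]\ge1-(1-1/M)^t-\eps .
\]
\end{corollary}
\begin{proof}
Choose $K\ge t$ with $t\sqrt{t/K}\le\eps/2$. Put $\eta=\eps/(t(K+1))$ and $s=\eta n+m(M,\eta)$. For a distribution $\nu$ on restrictions of size at most $s$, let $f_\nu(x)\in\Delta_M$ be the law of $F(x^{\bot A})$, where $A$ is the union of the supports of $K$ independent samples from $\nu$.

Let $\Gamma(\nu)$ be the set of distributions $\nu'$ on restrictions of size at most $s$ such that $\E_x\sum_b|(\nu'f_\nu)(x)_b-\pi_b|\le\eta$ for some $\pi\in\Delta_M$. This set is convex, and it is nonempty by Theorem \ref{thm:main}. The graph of $\Gamma$ is closed. By Kakutani's fixed point theorem, some $\nu$ lies in $\Gamma(\nu)$. Fix this $\nu$, the corresponding $\pi$, and $b$ with $\pi_b\ge1/M$.

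Sample $\sigma_1,\dots,\sigma_t\sim\nu$ independently, with supports $S_1,\dots,S_t$. Let $A_l$ be the union of the sets $S_{l'}$ with $l'\ne l$ and the supports of $K-t+1$ further samples, drawn afresh for each $l$. Let $B$ be the union of all the supports, so $|B|\le t(K+1)s$. A player $i\in B$ commits to its value in $\sigma_l$ if $i\in S_l$ for some $l$, choosing any such $l$. Otherwise it commits to a sample $x_i\sim\mu_i$. Withholding the values in $A_l$ then produces the output $F(\sigma_l(x)^{\bot A_l})$.

Given $x,\sigma_1,\dots,\sigma_t$, these $t$ outputs are independent. Let $q_l$ be the conditional probability that output $l$ equals $b$. Given only $x$ and $\sigma_l$, the indicator of this event is a symmetric function of $K$ independent supports, with mean $f_\nu(\sigma_l(x))_b$. The quantity $q_l$ is its conditional expectation given $t-1$ of the supports. By symmetry, this conditioning retains at most a $t/K$ fraction of the Efron--Stein weight on each positive level. Therefore $\E|q_l-f_\nu(\sigma_l(x))_b|\le\sqrt{t/K}$. The failure probability is
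\[
\E\prod_l(1-q_l)\le\E_x\big(1-(\nu f_\nu)(x)_b\big)^t+t\sqrt{t/K}\le(1-\pi_b)^t+t\eta+\eps/2 .
\]
Since $t\eta\le\eps/2$, fixing the coalition's random choices completes the proof.
\end{proof}

\paragraph{Optimality.}
Let the inputs be uniform bits, and choose $F:\{0,1,\bot\}^n\to[M]$ uniformly at random. Fix $b$, a set $B$ with $|B|\le n/2$, and $t$ strings in $\{0,1,\bot\}^B$. The success probability of this attack is an average of at least $2^{n/2}$ independent indicators, each of mean at most $1-(1-1/M)^t$. There are only $2^{O(n)}$ attacks. By Hoeffding's inequality, for some $F$ none succeeds with probability more than $1-(1-1/M)^t+o(1)$. Thus the probability in both corollaries is optimal.

\begin{corollary}\label{cor:dual}
For every nonempty $A\subseteq\Omega$, there is a random restriction $\sigma$ of size at most $\eps n+m(2,\eps)$, independent of $x$, such that the laws of $\sigma(x)$ under $\mu$ and under $\mu(\cdot\mid A)$ have statistical distance at most $\eps/\mu(A)$.
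\end{corollary}
\begin{proof}
For each $f:\Omega\to[0,1]$, Theorem \ref{thm:main} applied to $(f,1-f)$ gives $\nu$ and $p$ with $\E|\nu f-p|\le\eps/2$. Hence $\E[\nu f\mid A]-\E[\nu f]\le\eps/\mu(A)$. The left side is bilinear in $\nu$ and $f$, so by the minimax theorem one $\nu$ works for all $f$.
\end{proof}

To prove Theorem \ref{thm:main}, we need two lemmas. The first makes a function global.

\begin{lemma}\label{lem:global}
For all $d\in\mathbb N$, $\gamma\in(0,1)$ and $f:\Omega\to\Delta_M$, there is a distribution $\nu$ on restrictions of size $O(d^2\gamma^{-5})$ such that $\nu f$ is $(d,2^d\gamma)$-global.
\end{lemma}

The second hides a global function of low degree. A \emph{$(\delta,\Lambda)$-tilt} is a set $T$ with $|T|\le\delta n$, together with a probability density $L$ with respect to $\mu_T$ that satisfies $\|L\|_2\le\Lambda$. It acts on functions by $h\mapsto\E_{y\sim\mu_T}[L(y)h(y,x_{-T})]$. A mixture of tilts is, in particular, a distribution on restrictions.

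\begin{lemma}\label{lem:hide}
For all $d,M\in\mathbb N$ and $\eta\in(0,1)$, there are $\gamma>0$ and $\Lambda\ge1$ such that the following holds. Let $g:\Omega\to\mathbb R^M$ be $(d,\gamma)$-global, with mean zero, degree at most $d$, and $\|g\|_2\le1$. Then there is a mixture $\nu$ of $(\eta,\Lambda)$-tilts such that $|\ip{g,\nu h}|\le\eta$ for every $h:\Omega\to\Delta_M$.
\end{lemma}

We prove Lemma \ref{lem:global} in Section \ref{sec:global} and Lemma \ref{lem:hide} in Section \ref{sec:hide}. We first show how they imply the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta>0$ be small, choose $d$ with $(1-\eta)^{2d}\le\eta$, and take $\gamma,\Lambda$ from Lemma \ref{lem:hide}. By Lemma \ref{lem:global}, there is a distribution $\nu_0$ on restrictions of size at most $m_0=m_0(M,\eta)$ such that $h=\nu_0f$ is $(d,\gamma/\Lambda)$-global.

\paragraph{Removing the low degrees.}
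Let $\mathcal K$ be the compact convex set of functions $\nu h$, where $\nu$ is a mixture of $(\eta,\Lambda)$-tilts. Every member of $\mathcal K$ is $(d,\gamma)$-global. Indeed, a tilt on $T$ annihilates the slices with $V\cap T\ne\emptyset$. It commutes with taking the other slices, and by Cauchy--Schwarz it increases their norms by a factor of at most $\Lambda$.

Let $\Pi$ be the projection onto degrees $1,\dots,d$. Choose $h^*\in\mathcal K$ to minimize $\|\Pi h^*\|_2$, and put $g=\Pi h^*$. By convexity, $\ip{g,h'}\ge\|g\|_2^2$ for all $h'\in\mathcal K$. Lemma \ref{lem:hide} applies to $g$ and gives $h'\in\mathcal K$ with $\ip{g,h'}\le\eta$. Hence $\|\Pi h^*\|_2^2\le\eta$.

\paragraph{Removing the high degrees.}
Apply to $h^*$ the operator that resamples each coordinate with probability $\eta$. The result is $\nu_1f$, where $\nu_1$ is a distribution on restrictions of expected size at most $2\eta n+m_0$. With $\pi=\E\nu_1f$, we have
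\[
\|\nu_1f-\pi\|_2^2\le\eta+(1-\eta)^{2d}\le2\eta .
\]

\paragraph{Fixing the coalition.}
Sample $\sigma_1,\dots,\sigma_t\sim\nu_1$ independently, where $t=\lceil\eta^{-1/2}\rceil$. Let $B$ be the union of their supports, and let $\bar f=\frac1t\sum_lf\circ\sigma_l$. In expectation, $|B|\le t(2\eta n+m_0)$ and $\|\bar f-\pi\|_2^2\le2\eta+1/t$. By Markov's inequality, some choice satisfies both bounds up to a factor of $3$.

Let $\nu$ be the distribution on $\Omega_B$ that uses a uniformly random $\sigma_l$ on its support, and samples the rest of $B$ from $\mu$. Then $\nu f=\mathbb E_B\bar f$. By Cauchy--Schwarz, the error in the theorem is at most $\sqrt{3M(2\eta+1/t)}$. Both this error and $6t\eta$ are at most $\eps$ when $\eta$ is small enough in terms of $M$ and $\eps$.
\end{proof}

\subsection{Proving the globalness lemma}\label{sec:global}
\begin{proof}[Proof of Lemma \ref{lem:global}]
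It suffices to find $\nu$ such that $h=\nu f$ satisfies $\|h\circ\tau-h\|_2\le\gamma$ for every restriction $\tau$ of size at most $d$. To see this, consider the second sum in \eqref{eq:slice}. Each $(\mathbb E_Ah)(y,\cdot)$ is an average of such functions $h\circ\tau$, and the signs add up to zero. So $\|h_{V,y}\|_2\le2^d\gamma$.

The quantity $\|(\nu f)\circ\tau-\nu f\|_2^2$ is convex in $\nu$. By the minimax theorem, we may therefore fix a distribution $\mathcal P$ on restrictions of size at most $d$, and only need to achieve $\E_{\tau\sim\mathcal P}\|h\circ\tau-h\|_2^2\le\gamma^2$.

Put $K=\lceil16/\gamma^2\rceil$ and $\theta=\gamma/(8d(K+1)^2)$. Let $H$ be the set of coordinates that lie in the support of $\tau\sim\mathcal P$ with probability at least $\theta$, so $|H|\le d/\theta$. Let $f'=\mathbb E_Hf$. The function $h$ that we construct will not depend on $x_H$, so we may delete $H$ from every support.

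Let $\tau_0,\dots,\tau_K$ be independent, each drawn from $\mathcal P$ with probability $1/2$ and empty otherwise. Define
\[
h(x)=\E f'(\tau_K\circ\dots\circ\tau_1(x)).
\]
This is $\nu f$ for a distribution $\nu$ on restrictions of size at most $Kd+d/\theta=O(d^2\gamma^{-5})$.

Let $G(x;\tau_0,\dots,\tau_K)$ be the value of $f'$ after all $K+1$ restrictions are applied to $x$, averaged over the orders in which they can be applied. Put $\varphi(x,\tau)=\E[G\mid x,\tau_0=\tau]$. For fixed $x$, the centered variables $\varphi(x,\tau_a)$, $0\le a\le K$, are mutually orthogonal projections of $G$ with the same variance. As $|G|\le1$, this variance is at most $1/(K+1)$. Since $\tau_0$ is empty with probability at least $1/2$, it follows that
\[
\E_{\tau\sim\mathcal P}|\varphi(x,\tau)-\varphi(x,\emptyset)|^2\le\frac4{K+1}\le\frac{\gamma^2}4 .
\]
For each fixed $\tau$, the supports of $\tau,\tau_1,\dots,\tau_K$ are pairwise disjoint except with probability $(K+1)^2d\theta=\gamma/8$. When they are disjoint, the order does not matter. Hence $|\varphi(x,\tau)-h(\tau(x))|\le\gamma/4$, and this also holds for the empty $\tau$. The triangle inequality now gives $(\E_\tau\|h\circ\tau-h\|_2^2)^{1/2}\le\gamma$.
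\end{proof}

\section{Hiding a global function of low degree}\label{sec:hide}
This section proves Lemma \ref{lem:hide}. We first hide a regular function. We then decompose a global function into products with regular factors, and hide these factors on disjoint random sets.

\subsection{Hiding a regular function}
A \emph{$p$-random} subset contains each element independently with probability $p$.

\begin{lemma}\label{lem:regular}
For all $k\in\mathbb N$, $\delta\in(0,1/4]$ and $\eta>0$, there are $\rho>0$ and $\Lambda\ge1$ such that the following holds. Let $P$ be $k$-partite and $\rho$-regular, and let $X$ be the union of its parts. One can assign to each $T\subseteq X$ a density $L_T$ with respect to $\mu_T$, with $\|L_T\|_2\le\Lambda$, so that for every $W\subseteq X$ and $p\in[\delta,2\delta]$,
\[
\Big\|\E_T\big[P^{W\setminus T}L_T\big]\Big\|_1\le\eta,
\]
where $T$ is a $p$-random subset of $W$.
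\end{lemma}

\begin{proof}
Put $K=3/\eta$ and $\Theta=6/(\eta\delta^k)$. In this proof, implicit constants depend only on $k,\delta,\eta$, and $o(1)$ refers to $\rho\to0$. Our density $L_T$ will depend only on $P^T$. Since $P^W$ is regular, we may therefore replace $P$ by $P^W$ and assume that $W=X$.

Let $z$ denote the coordinates in $X_1\cup\dots\cup X_{k-1}$. Consider a function $u=\sum_{i\in X_k}u_i$, where $u_i$ depends on $z$ and $x_i$ and has mean zero in $x_i$. For fixed $z$, it is a vector in $H_k$. We write $\ip{\cdot,\cdot}_z$ and $|\cdot|_z$ for the inner product and norm of such vectors.

\paragraph{The density.}
Write $P^T=\sum_{i\in X_k}v_i$, where $v_i=\sum_{U:\,i\in U\subseteq T}P_U$. Truncate and recenter by setting
\[
\tilde v_i=v_i\one[|v_i|\le\sqrt\rho]-\mathbb E_i\big(v_i\one[|v_i|\le\sqrt\rho]\big),\qquad \tilde v=\sum_i\tilde v_i .
\]
Then $|\tilde v_i|\le2\sqrt\rho$ and $|\tilde v|_z\le|P^T|_z$. Each $v_i$ is $(k,\rho)$-global with $\|v_i\|_2\le\rho$. So Claim \ref{clm:four}(a) gives
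\begin{equation}\label{eq:trunc}
\E|P^T-\tilde v|_z^2\le\rho^{-1}\sum_i\E v_i^4\le7^k\rho .
\end{equation}
Let $\mathcal G$ be the event that $|P^T|_z\le K$. It depends only on $T$ and $z_T$, and it fails with probability at most $K^{-2}$. For $\theta\in[0,\Theta]$, define
\[
a_i=\theta\one_{\mathcal G}\tilde v_i,\qquad L_{T,\theta}=\prod_{i\in X_k}(1+a_i),\qquad L_T=\frac1\Theta\int_0^\Theta L_{T,\theta}\,d\theta .
\]
Note that $a_i=0$ for $i\notin T$, and that $a=\sum_ia_i$ satisfies $|a|_z\le\Theta K$. When $2\Theta\sqrt\rho\le1$, each $L_{T,\theta}$ is a density that depends only on $x_T$, and $\E L_{T,\theta}^2\le e^{\Theta^2K^2}$. We take $\Lambda=e^{\Theta^2K^2/2}$.

\paragraph{Comparison with the derivative.}
Define
\[
c=(1-p)^{-k}P^{X\setminus T}-p^{-k}P^T,\qquad \tilde c=(1-p)^{-k}P^{X\setminus T}-p^{-k}\tilde v .
\]
On $\mathcal G$, the product rule gives
\[
D:=(1-p)^{-k}P^{X\setminus T}L_{T,\theta}-p^{-k}\partial_\theta L_{T,\theta}=\sum_{i\in X_k}\tilde c_i\prod_{j\ne i}(1+a_j).
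\]
Outside $\mathcal G$, we have $L_{T,\theta}=1$. Averaging over $\theta$ and $T$, we obtain
\[
\Big\|\E_T\big[P^{X\setminus T}L_T\big]\Big\|_1\le\sup_\theta\Big\|\E_T[\one_{\mathcal G}D]\Big\|_2+\frac{\E_T\|L_{T,\Theta}-L_{T,0}\|_1}{p^k\Theta}+\E_T\big\|\one_{\mathcal G^c}P^{X\setminus T}\big\|_1 .
\]
The second term is at most $2/(\delta^k\Theta)=\eta/3$. By Cauchy--Schwarz, the third is at most $1/K=\eta/3$. It remains to show that the first term is $o(1)$.

\paragraph{Two independent sets.}
Let $T'$ be an independent copy of $T$, and use primes for the objects that it defines. Expectations are now over $z,T,T'$. We first prove that
\begin{equation}\label{eq:cc}
\E\ip{c,c'}_z^2=O(\rho^2).
\end{equation}
For fixed $T$ and $T'$, both $c$ and $c'$ are linear combinations of two $\rho$-regular functions, with coefficients $O(1)$. By Claim \ref{clm:four}(b), the variance of $\ip{c,c'}_z$ over $z$ is $O(\rho^2)$. Its mean over $z$ is $\sum_U\omega_U(T)\omega_U(T')\|P_U\|_2^2$, where
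\[
\omega_U(T)=(1-p)^{-k}\one[U\cap T=\emptyset]-p^{-k}\one[U\subseteq T].
\]
The variables $\omega_U(T)$ are $O(1)$, have mean zero, and are independent for disjoint sets $U$. So the expected square of this mean is $O(\sum_{U\cap U'\ne\emptyset}\|P_U\|_2^2\|P_{U'}\|_2^2)$. The sum is at most $k\rho^2$ by globalness, which proves \eqref{eq:cc}.

For fixed $z$, let $C_z=\E_T[c\otimes c]$, viewed as an operator on $H_k$. Its squared Hilbert--Schmidt norm is $\E_{T,T'}\ip{c,c'}_z^2$. Since $a'$ does not depend on $T$, equation \eqref{eq:cc} gives
\[
\E\ip{c,a'}_z^2\le\Theta^2K^2\,\E_z\|C_z\|_{\mathrm{op}}=O(\rho).
\]
By \eqref{eq:trunc}, $\E|c-\tilde c|_z^2=O(\rho)$. We conclude that
\begin{equation}\label{eq:small}
\E|\tilde c|_z^2=O(1),\qquad \E|\ip{\tilde c,\tilde c'}_z|=o(1),\qquad \E\ip{\tilde c,a'}_z^2=o(1).
\end{equation}

Now fix $z,T,T'$ such that $\mathcal G$ and $\mathcal G'$ hold, and put $\alpha_j=\ip{a_j,a'_j}_z$. Then $\sum_j|\alpha_j|\le\Theta^2K^2$ and $|\alpha_j|\le|a_j|_z|a_j'|_z=O(\rho)$. Integrating over the independent coordinates in $X_k$ gives the exact formula
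\[
\mathbb E_{X_k}[DD']=\prod_j(1+\alpha_j)\cdot\bigg(\sum_i\frac{\ip{\tilde c_i,\tilde c'_i}_z}{1+\alpha_i}+\sum_{i\ne l}\frac{\ip{\tilde c_i,a'_i}_z}{1+\alpha_i}\cdot\frac{\ip{\tilde c'_l,a_l}_z}{1+\alpha_l}\bigg).
\]
The product is $O(1)$. By Cauchy--Schwarz, replacing the denominators by $1$ and adding the terms with $i=l$ changes the bracket by $O(\rho)|\tilde c|_z|\tilde c'|_z$. Hence
\[
|\mathbb E_{X_k}[DD']|=O\Big(|\ip{\tilde c,\tilde c'}_z|+|\ip{\tilde c,a'}_z\ip{\tilde c',a}_z|+\rho|\tilde c|_z|\tilde c'|_z\Big).
\]
By \eqref{eq:small} and Cauchy--Schwarz, $\|\E_T[\one_{\mathcal G}D]\|_2^2=\E[\one_{\mathcal G}\one_{\mathcal G'}DD']=o(1)$. This is uniform in $\theta$ and $p$, so a small enough $\rho$ proves the lemma.
\end{proof}

\subsection{Decomposing into regular factors}
A piece hidden on a smaller random set must be more regular. The next lemma therefore lets the regularity of each piece depend on its weight.

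\begin{lemma}\label{lem:decomp}
For every $k\in\mathbb N$ and every function $\rho:\mathbb N\to(0,1)$, there are $\gamma>0$ and $Q\in\mathbb N$ such that the following holds. Let $P$ be $(k,\gamma)$-global and multipartite with at most $k$ parts, and suppose $\|P\|_2\le1$. Then $P=\sum_jP_jR_j$, and there are positive integers $q_j\le Q$ with $\sum_j1/q_j\le1$, such that:
\begin{enumerate}
\item $P_j$ is multipartite on a nonempty subcollection of the parts, and is $\rho(q_j)$-regular.
\item $R_j$ depends only on the other parts, and $\|R_j\|_2\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $k$. For $k=1$ there are no flattenings, and we take $P_1=P$, $R_1=1$, $q_1=1$ and $\gamma=\rho(1)$.

For $k>1$, put $r=\rho(2)$ and $K=\lceil r^{-2}\rceil$. Let $\gamma'\le1$ be given by the induction hypothesis for $k-1$ and the function $q\mapsto\rho(2Kq)$. Set $\gamma=2^{-K}r\gamma'$.

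Start with $P'=P$. While some flattening of $P'$ has operator norm $s>r$, take a top pair of unit singular vectors $A,B$, and subtract $sAB$ from $P'$. Here $A$ and $B$ are multipartite functions on complementary collections of parts. Each step decreases $\|P'\|_2^2$ by $s^2$, so there are at most $K$ steps.

Suppose that $P'$ is $(k,\beta)$-global before a step, with $\beta\le r$. The function $sA$ is obtained by averaging $P'B$ over the coordinates of $B$. By Cauchy--Schwarz, $A$ is $(k,\beta/s)$-global, and likewise for $B$. A slice of $sAB$ with $V\ne\emptyset$ therefore has norm at most $\max(\beta,\beta^2/s)=\beta$. So $\beta$ at most doubles in each step, and it never exceeds $2^K\gamma=r\gamma'$.

The final $P'$ is thus $r$-regular, and we make it a piece with $q=2$. Each factor $A$ is $(k,\gamma')$-global and has fewer than $k$ parts. Decompose it by induction, multiply the resulting $R_j$ by $sB$, and multiply the resulting $q_j$ by $2K$. The reciprocals of all the weights add up to at most $1/2+K/(2K)=1$.
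\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Lemma \ref{lem:hide}]
Put $C=Mde^d$ and $N=\lceil(4C/\eta)^2\rceil$. For each of the $M$ entries of $g$ and each degree $k\le d$, replace the expectation in \eqref{eq:rainbow} by an average over $N$ sampled colorings. For some choice of the samples, the $L^2$ error is at most $e^d/\sqrt N$ in each case. We obtain $N_0=MdN$ multipartite functions, each $(d,\gamma)$-global and of norm at most $1$, with nonnegative coefficients adding up to at most $C$. The total error contributes at most $\eta/4$ to $\ip{g,\nu h}$.

For $q\in\mathbb N$, set
\[
\delta_q=\frac{\eta^2}{8N_0q},\qquad \eta_q=\frac{\eta}{4Cq}.
\]
Let $\rho(q)$ be small enough for Lemma \ref{lem:regular} with parameters $(k,\delta_q,\eta_q)$, for all $k\le d$. Take $\gamma$ and $Q$ from Lemma \ref{lem:decomp} for $d$ and this function $\rho$, and decompose all $N_0$ functions. This gives at most $N_0Q$ pieces $P_jR_j$, indexed by $j\ge1$. Let $X^{(j)}$ be the union of the parts of $P_j$, and let $L^{(j)}$ be the rule that Lemma \ref{lem:regular} assigns to $P_j$.

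\paragraph{The tilt.}
Independently label each coordinate $j$ with probability $\delta_{q_j}$, and label it $0$ with the remaining probability. The probability of a nonzero label is at most $\eta^2/8$. Let $T_j$ be the set with label $j$, and let $T=\bigcup_{j\ge1}T_j$. Overwrite $x_T$ by a sample $y$ with density
\[
L=\prod_jL^{(j)}_{T_j\cap X^{(j)}} .
\]
The factors depend on disjoint sets of coordinates. So $L$ is a density, and $\|L\|_2\le\Lambda$ for some $\Lambda$ that depends only on $d,M,\eta$.

\paragraph{Analysis.}
Fix a piece $j$ and any $\phi:\Omega\to[0,1]$. Condition on the labels and on the values of $x$ and $y$ outside $X^{(j)}$. Also condition on the set $W\subseteq X^{(j)}$ of coordinates with label $0$ or $j$, and on the labels and values of $y$ on $X^{(j)}\setminus W$.

This conditioning fixes $R_j(x)$ and leaves the law of $x$ on $X^{(j)}$ unchanged. The set $S=T_j\cap X^{(j)}$ is now a $p$-random subset of $W$, with $p\in[\delta_{q_j},2\delta_{q_j}]$. Moreover, $\phi(y,x_{-T})$ is a fixed function $F(y_S,x_{W\setminus S})$ with values in $[0,1]$. It does not depend on the values of $x$ in $X^{(j)}\setminus(W\setminus S)$. Averaging over those values and applying Lemma \ref{lem:regular},
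\[
\big|\E[P_j(x)F(y_S,x_{W\setminus S})]\big|=\Big|\E_x\Big[F(x_W)\E_S\big[P_j^{W\setminus S}L^{(j)}_S\big](x)\Big]\Big|\le\eta_{q_j}.
\]
Since $\E|R_j|\le1$, we get $|\E[P_j(x)R_j(x)\phi(y,x_{-T})]|\le\eta_{q_j}$. We apply this with $\phi$ ranging over the entries of $h$. After summing with the coefficients, the pieces contribute at most $\eta/4$ to $\ip{g,\nu h}$.

Finally, $|T|>\eta n$ with probability at most $\eta/8$. On this event we use the empty tilt instead, which changes the inner product by at most $\eta/4$. The three contributions add up to less than $\eta$.
\end{proof}

\section{A polynomial-time attack}\label{sec:eff}
We count an evaluation of $f$, or the copying of one input symbol, as a single step.

\begin{theorem}\label{thm:efficient}
For every $\eps>0$, there is $C=C(\eps)$ such that the following holds. For every finite product space with $n\ge2$ and every $f:\Omega\to\zo$, there are $b\in\zo$, a set $B$ with $|B|\le Cn/\log n$, and an algorithm $\mathcal A$ such that
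\[
\Pr_x\big[f(\mathcal A(x_{-B}),x_{-B})=b\big]\ge1-\eps .
\]
The algorithm has oracle access to $f$, uses $n^{O(1)}$ symbols of advice, and runs in $n^{O(1)}$ steps.
\end{theorem}

\begin{proof}
We may assume that $n$ is large in terms of $\eps$, since otherwise we can take $B=[n]$. Let $d=\Theta(\log n)$ be the largest integer with $6^{4d}4^d\le n^{1/10}$. Let $\lambda$ and then $C_1$ be large constants depending on $\eps$, and put $\delta=C_1/d$.

Apply Lemma \ref{lem:global} with $\gamma=n^{-1/10}$, and then apply the operator that resamples each coordinate with probability $\delta$. This gives a distribution $\nu$ on restrictions of expected size $\delta n+O(\sqrt n\log^2n)$ such that $h=\nu f$ is $(d,2^d\gamma)$-global. The components of $h$ of degree greater than $d$ have total squared norm at most $e^{-2C_1}$. Replacing $f$ by $1-f$ if necessary, assume that $\E h\ge1/2$ and take $b=1$.

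Let $D_i=\E[h\mid x_{\le i}]-\E[h\mid x_{<i}]=\sum_{U:\,\max U=i}h_U$. Split $D_i=D_i^{\rm lo}+D_i^{\rm hi}$ into the components of degree at most $d$ and the rest. Globalness gives $\|D_i^{\rm lo}\|_2\le2^d\gamma$. By Claim \ref{clm:four}(c),
\begin{equation}\label{eq:incr}
\sum_i\E(D_i^{\rm lo})^4\le6^{4d}(2^d\gamma)^2\le n^{-1/10},\qquad \sum_i\E(D_i^{\rm hi})^2\le e^{-2C_1}.
\end{equation}

\paragraph{The attack.}
Let $R$ be a $\delta$-random subset of $[n]$. Sample $\sigma_1,\dots,\sigma_t\sim\nu$ independently, where $(3/4)^t\le\eps/16$ and $t=O_\eps(1)$. The coalition $B$ is the union of $R$ and the supports of these restrictions. It samples $x_B\sim\mu_B$ itself, and then builds $w\in\Omega$ one coordinate at a time.
\begin{itemize}
\item If $i\notin R$, it sets $w_i=x_i$.
\item If $i\in R$, it draws $u,u'\sim\mu_i$ and puts $J=D_i(w_{<i},u)-D_i(w_{<i},u')$. It sets $w_i=u$ with probability $(1+\clip(\lambda J/\delta))/2$, and $w_i=u'$ otherwise. Here $\clip$ truncates to $[-1,1]$.
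\end{itemize}
Finally, it looks for $l$ with $f(\sigma_l(w))=1$ and outputs $\sigma_l(w)_B$. Note that $\sigma_l(w)$ agrees with $x$ outside $B$.

\paragraph{Analysis.}
Averaged over $R$, the string $w$ has density $L_n$ with respect to $\mu$, where
\[
L_j=\prod_{i\le j}(1+a_i),\qquad a_i(w_{<i},u)=\delta\E_{u'}\clip(\lambda J/\delta).
\]
Under $\mu$, the variables $e_i=a_i-\lambda D_i$ are martingale differences, and $|e_i|\le\lambda\E_{u'}[|J|\one[|J|>\delta/\lambda]]$. Split $J=J^{\rm lo}+J^{\rm hi}$ as before. One of the two summands has absolute value at least $|J|/2$, so
\[
J^2\one[|J|>\delta/\lambda]\le4(J^{\rm hi})^2+16(\lambda/\delta)^2(J^{\rm lo})^4 .
\]
Together with \eqref{eq:incr}, this gives
\[
\sum_i\E e_i^2\le\kappa:=8\lambda^2e^{-2C_1}+256\lambda^4\delta^{-2}n^{-1/10}.
\]
Let $N$ be the first $j$ with $|\sum_{i\le j}e_i|>1$, and let $N=\infty$ if there is none. Kolmogorov's inequality gives $\mu(N<\infty)\le\kappa$. For $j<N$, we have
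\[
L_j\le\exp\big(1+\lambda(\E[h\mid x_{\le j}]-\E h)\big)\le e^{1+\lambda}.
\]
Since $|a_i|\le1$, it follows that $L_N\le2e^{1+\lambda}$ when $N<\infty$. So under the law of $w$, the event $N<\infty$ has probability at most $2e^{1+\lambda}\kappa$. On the event that $N=\infty$ and $h<1/4$, we have $L_n\le e^{1-\lambda/4}$. Therefore
\[
\Pr[h(w)<1/4]\le2e^{1+\lambda}\kappa+e^{1-\lambda/4}\le\eps/8,
\]
by our choice of $\lambda$, $C_1$ and $n$. When $h(w)\ge1/4$, the final step fails with probability at most $(3/4)^t\le\eps/16$.

\paragraph{Implementation.}
The number $J$ is a difference of two expectations of $f$, taken over $\sigma\sim\nu$ and fresh values for the later coordinates. With $O(n^7)$ samples, it can be estimated to within $n^{-3}$ except with probability $2^{-n}$. Using these estimates changes the law of $w$ by $o(1)$ in statistical distance. The failure probability is then at most $\eps/4$, and $\E|B|=O_\eps(n/\log n)$.

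All the samples can be drawn before $x_{-B}$ is seen. By Markov's inequality, some choice of them gives failure probability at most $\eps$ and a coalition of at most twice the expected size. This choice is the advice.
\end{proof}

\subsection*{Conclusion}
The main question left open is the smallest coalition size for which Theorem \ref{thm:main} holds. Our rate is slow because each level of the induction in Lemma \ref{lem:decomp} costs further exponentials. Is a coalition of size $n/(\log n)^c$ enough, for some constant $c>0$? It would also be interesting to know how the required size grows with $M$, and whether a polynomial-time attack can reach the Ajtai--Linial bound of $n/\log^2n$.

\end{document}
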